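\documentclass[a4paper,reqno]{amsart}
\usepackage{fullpage,amssymb,mathtools,enumitem,mdframed,hyperref}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfY}{\mathsf{Y}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Imag}{Im}
\newtheorem{theo}{Theorem}[section]
\newtheorem{satz}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{main}{Main Result}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Travelling waves of the defocusing Schr\"odinger equation]{Travelling waves of the defocusing nonlinear Schr\"odinger equation on a circle:\\ Classification and minimizing property}
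\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{mdframed}
\begin{abstract}
We study the defocusing nonlinear Schr\"odinger equation on a circle, for a class of nonlinearities that contains every power and every positive combination of powers. We first show that, for prescribed mass and momentum, there is exactly one travelling wave whose modulus oscillates once around the circle, unless the momentum is that of a plane wave. We then show that this wave is the only minimizer of the energy under the two constraints. It follows that periodic travelling waves of every amplitude are orbitally stable under co-periodic perturbations. This stability was known for the integrable cubic equation, for which global minimality had been observed numerically.
\end{abstract}
\end{mdframed}

\tableofcontents

\section{Introduction}

Let $L>0$ and $\bbT\coloneqq\bbR/L\bbZ$. A map $\Psi:\bbT\times[0,T)\to\mathbb C$ evolves by the \emph{defocusing nonlinear Schr\"odinger equation} if
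\begin{equation}
i\Psi_t+\Psi_{xx}=f(|\Psi|^2)\Psi,\tag{\textsc{nls}}\label{NLS}
\end{equation}
where $f$ is increasing and $f(0)=0$. The model case is $f(\rho)=\rho^\alpha$ with $\alpha>0$, and $\alpha=1$ gives the integrable cubic equation. With $F(\rho)\coloneqq\int_0^\rho f$, the flow conserves \emph{mass}, \emph{momentum} and \emph{energy},
\[
M[\psi]\coloneqq\int_\bbT|\psi|^2\dd x,\qquad P[\psi]\coloneqq\int_\bbT\Imag(\bar\psi\psi')\dd x,\qquad E[\psi]\coloneqq\int_\bbT|\psi'|^2+F(|\psi|^2)\dd x .
\]
For $M>0$ and $P\in\bbR$ this leads to the problem
\begin{equation}
\text{minimize }E[\psi]\text{ over all }\psi\in\mathrm H^1(\bbT;\mathbb C)\text{ with }M[\psi]=M\text{ and }P[\psi]=P.\tag{\textsc{min}}\label{MIN}
\end{equation}
Its solutions are the mean-field \emph{yrast states} of a Bose gas on a ring, that is, the states of least energy at given angular momentum (see e.g.~\cite{KCU10}). Their existence is easy to prove. The question is which critical points they are, and whether they are unique.

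\subsection{Travelling waves}
The critical points of \eqref{MIN} move by translation and phase rotation.

\begin{defi}[travelling waves]
A non-zero $\psi\in\mathrm C^2(\bbT;\mathbb C)$ is a \emph{travelling wave} if $e^{-i\mu t}\psi(x-ct)$ solves \eqref{NLS} for some $\mu,c\in\bbR$, i.e., if
\begin{equation}\label{TW}
\psi''-ic\psi'+\mu\psi=f(|\psi|^2)\psi .
\end{equation}
It is \emph{fundamental} if $|\psi|$ is non-constant with minimal period $L$. The \emph{orbit} of $\psi$ is the set of all $e^{i\gamma}\psi(\cdot+x_0)$ with $\gamma,x_0\in\bbR$.
\end{defi}

\begin{defi}[orbital stability]
We call $\psi$ \emph{orbitally stable} if for each $\varepsilon>0$ there is a $\delta>0$ with the following property. Every solution $\Psi\in\mathrm C([0,T);\mathrm H^1(\bbT))$ that conserves $M$, $P$, $E$ and starts within $\mathrm H^1$-distance $\delta$ of the orbit of $\psi$ stays within distance $\varepsilon$ of it.
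\end{defi}

The simplest travelling waves are the \emph{plane waves} $\sqrt{M/L}\,e^{iPx/M}$, which are $L$-periodic precisely when $PL/M\in2\pi\bbZ$. For the remaining waves, the closest earlier result is due to Gallay and H\u ar\u agu\c s. We state it after the Galilean change of frame described in Corollary \ref{twist}.

\begin{theo}[stability in the cubic case; \cite{GH07}]\label{GH}
If $f(\rho)=\rho$, then every fundamental travelling wave is orbitally stable.
\end{theo}

Their proof is local: it shows that each wave minimizes the energy among nearby competitors. Global characterizations of the real-valued cubic waves were obtained in \cite{GLT17}. There the snoidal wave is identified as a minimizer under an additional symmetry restriction, and numerical experiments indicate that the constraint on the momentum can replace this restriction. For the complex-valued cubic waves, \cite{KLT} studied the correspondence between the invariants of the profile equation and the conserved quantities, and observed numerically that the waves solve \eqref{MIN}.

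\begin{rem}[beyond the cubic equation]
Integrability also gives stability results for the cubic equation under perturbations of larger period \cite{BDN11,GP15}. For other nonlinearities, real antiperiodic waves were studied variationally in \cite{CJ19,KL}. For complex-valued waves, \cite{BMR16} reduced co-periodic stability to the signature of the Hessian of an action integral, extending work on KdV-type equations \cite{BJK11}. That signature was evaluated numerically in \cite{BMR16}, and analytically in the limits of small amplitude and long wavelength in \cite{BMR20}. We know of no result that covers all waves of a non-cubic power.
\end{rem}

\subsection{Results}
We work with the following class of nonlinearities.

\begin{defi}[admissible nonlinearities]\label{adm}
Let $f\in\mathrm C[0,\infty)\cap\mathrm C^\infty(0,\infty)$ with $f(0)=0$ and $\rho f'(\rho)\to0$ as $\rho\searrow0$. Put
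\[
H(\rho)\coloneqq\rho F(\rho),\qquad\Gamma\coloneqq H'''=3f'+\rho f''.
\]
We say that $f$ is \emph{of type I} if $\Gamma$ is positive and non-decreasing, and \emph{of type II} if $\Gamma$ is positive and $1/\Gamma$ is concave. A non-empty finite sum of functions of these two types is called \emph{admissible}.
\end{defi}

\begin{ex}[powers]
For $f(\rho)=\rho^\alpha$ we have $\Gamma=\alpha(\alpha+2)\rho^{\alpha-1}$. This is of type I for $\alpha\geq1$ and of type II for $0<\alpha\leq1$. Hence every sum $\sum c_i\rho^{\alpha_i}$ with $c_i,\alpha_i>0$ is admissible.
\end{ex}

\begin{main}[classification of fundamental waves]\label{mainA}
Let $f$ be admissible, $L,M>0$ and $P\in\bbR$. If $PL/M\notin2\pi\bbZ$, then the fundamental travelling waves of mass $M$ and momentum $P$ form exactly one orbit. They have a zero if and only if $PL/M\in\pi+2\pi\bbZ$. If $PL/M\in2\pi\bbZ$, there is no such wave.
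\end{main}

\begin{main}[minimizing property]\label{mainB}
Let $f$ be admissible, $L,M>0$ and $P\in\bbR$. The solutions of \eqref{MIN} form exactly one orbit. It is the orbit of the plane wave if $PL/M\in2\pi\bbZ$, and the orbit from Main Result \ref{mainA} otherwise. In particular, every fundamental travelling wave is a global minimizer of the energy at its own mass and momentum, and is orbitally stable.
\end{main}

Thus Theorem \ref{GH} holds for every power, and the numerical observations of \cite{GLT17,KLT} are confirmed in the defocusing case.

\begin{rem}[scope]
We make no claim about the focusing equation, or about perturbations whose period is a multiple of that of $|\psi|$. Some condition on $f$ beyond monotonicity is to be expected, because dark solitons can be unstable for other nonlinearities \cite{Chi13}.
\end{rem}

Our strategy comes from Cernomazov's classification of the shrinkers of area-preserving curve-shortening flow \cite{Cer25}. He frees the non-local parameter and studies the resulting family of integrable \textsc{ode}s. Along a level set of the period, the derivative of the remaining quantity is a determinant of second derivatives of action integrals. He finds its sign by passing to suitable linear combinations and adding integrals of exact derivatives.

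Our family has three parameters instead of two, and the closing condition involves a phase (Section \ref{sec_close}). The determinant becomes that of a bilinear form on quadratic polynomials. The new step is to find two orthogonal positive directions for this form (Section \ref{sec_sig}). After determining the range of the period map (Section \ref{sec_range}), we obtain Main Result \ref{mainA}. Main Result \ref{mainB} then follows from a cut-and-paste argument and the compactness method of \cite{CL82}.

\section{Preliminaries}

From now on $f$ is admissible. Note that $H''=2f+\rho f'$ is continuous on $[0,\infty)$ and strictly increasing. Since $(\rho^3f')'=\rho^2\Gamma>0$, we have $f'>0$, so $F$ is non-negative and convex. A positive concave function on $(0,\infty)$ has non-increasing quotient by $\rho$. Hence, for both types and therefore for their sums,
\begin{equation}\label{rhoGamma}
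\rho\longmapsto\rho\,\Gamma(\rho)\quad\text{is non-decreasing.}
\end{equation}

\subsection{The profile equation}
Substituting $\psi=e^{icx/2}Q$ and $\omega\coloneqq\mu+c^2/4$ turns \eqref{TW} into
\begin{equation}
Q''+\omega Q=f(|Q|^2)Q.\tag{\textsc{ode}}\label{ODE}
\end{equation}
The right-hand side is a $\mathrm C^1$ function of $Q$. With $\rho\coloneqq|Q|^2$, the quantities
\[
j\coloneqq\Imag(\bar QQ')\qquad\text{and}\qquad\lambda\coloneqq|Q'|^2+\omega\rho-F(\rho)
\]
are constant, and
\begin{equation}\label{R}
(\rho')^2=4R(\rho),\qquad\rho''=2R'(\rho),\qquad\text{where}\quad R(\rho)\coloneqq H(\rho)-\omega\rho^2+\lambda\rho-j^2.
\end{equation}
If $\rho$ is periodic and non-constant, it therefore oscillates monotonically between two simple zeros $0\leq a<b$ of $R$.

We write $H[\rho_0,\dots,\rho_n]$ for divided differences and recall the Hermite--Genocchi formula
\begin{equation}\label{HG}
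H[\rho_0,\dots,\rho_n]=\int_{\Delta_n}H^{(n)}(t_0\rho_0+\dots+t_n\rho_n)\dd t,
\end{equation}
where the standard simplex $\Delta_n$ has volume $1/n!$. Factoring out the two zeros of $R$ gives
\begin{equation}\label{S}
R=q_0S,\qquad q_0(\rho)\coloneqq(\rho-a)(b-\rho),\qquad S(\rho)=\omega-H[a,b,\rho]=\kappa+(b-\rho)h(\rho),
\end{equation}
where $\kappa\coloneqq S(b)>0$ and $h(\rho)\coloneqq H[\rho,a,b,b]>0$. Evaluating at $\rho=0$, we get
\begin{equation}\label{j}
j^2=ab\,S(0).
\end{equation}

\begin{lemma}[parameters of a profile]\label{param}
Up to translation and constant phase, the solutions of \eqref{ODE}, $\omega\in\bbR$, with periodic non-constant modulus correspond bijectively to the triples $(a,b,\kappa)$ with $0\leq a<b$ and $\kappa>0$, together with a choice of $\sgn j$ when $a>0$.
\end{lemma}
\begin{proof}
Given the triple, define $S\coloneqq\kappa+(b-\rho)h$ and $R\coloneqq q_0S$. Then $S>0$ on $[0,b]$, and $R-H$ is a polynomial of degree at most two with value $-abS(0)\leq0$ at $0$. Its coefficients determine $\omega$, $\lambda$ and $j^2$. After a translation and a phase rotation, any corresponding solution has $Q(0)=\sqrt b$ and $Q'(0)=ij/\sqrt b$. Conversely, the solution with these initial values satisfies \eqref{R}, because $R(b)=0$.
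\end{proof}

\begin{nota}[normalized variable]
For $\rho\in[a,b]$ we write $y\coloneqq(\rho-a)/(b-a)\in[0,1]$.
\end{nota}

The next lemma contains one of the two estimates for which admissibility is needed. The other is Lemma \ref{exact}.

\begin{lemma}[properties of $S$]\label{propS}
Let $0\leq a<b$ and $\kappa>0$.
\begin{enumerate}
\item $S$ is strictly decreasing on $[0,b]$, and $\kappa\leq S(\rho)\leq\kappa+\frac12\Gamma(b)(b-\rho)$ there.
\item If $a>0$, then for all $\rho\in(a,b)$
\begin{equation}\label{star}
\frac{b-\rho}{(\rho-a)S(\rho)}+\frac{b}{aS(0)}\leq\frac{\rho}{aS(a)}\Big(\frac1y+1\Big).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Monotonicity follows from \eqref{HG}, since $H''$ is strictly increasing. In the formula \eqref{HG} for $h(\rho)$, the argument $\xi$ of $\Gamma$ lies between $(t_2+t_3)b$ and $b$. By \eqref{rhoGamma} we get $\Gamma(\xi)\leq\Gamma(b)/(t_2+t_3)$. As $\int_{\Delta_3}(t_2+t_3)^{-1}\dd t=\frac12$, this gives $h\leq\frac12\Gamma(b)$.

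(ii) Fix $\rho$. The reciprocal of the left-hand side of \eqref{star} is a concave, $1$-homogeneous function of the pair $(S(\rho),S(0))$, and so it is superadditive. The reciprocal of the right-hand side is linear in $S$. Consequently, if \eqref{star} holds for several positive functions, it holds for their sum. It is thus enough to treat a constant $S$, and $S=(b-\rho)h$ with $f$ of type I or II.

For constant $S$, the claim follows from the identity $\frac{b-\rho}{\rho-a}+\frac ba=\frac{\rho}{ay}$. For $S=(b-\rho)h$ and $k\coloneqq1/h$, inequality \eqref{star} is equivalent to
\begin{equation}\label{stark}
a\,k(\rho)+(\rho-a)\,k(0)\leq\rho\,k(a)(1+y).
\end{equation}
If $f$ is of type I, then $h$ is non-decreasing, so $k(\rho)\leq k(a)$. Also $S(0)\geq S(a)$, which means $k(0)\leq k(a)b/(b-a)$. The left-hand side of \eqref{stark} is therefore at most $k(a)(a+yb)=k(a)(\rho+ya)$, which suffices.

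If $f$ is of type II, then \eqref{HG} and the Cauchy--Schwarz inequality give
\[
k(\rho)=\min\Big\{\int_{\Delta_3}\frac{m(t)^2\dd t}{\Gamma(t_0\rho+t_1a+(t_2+t_3)b)}\;:\;\int_{\Delta_3}m\dd t=1\Big\}.
\]
As a minimum of concave functions, $k$ is concave on $[0,b]$. Hence the left-hand side of \eqref{stark} is at most $\rho\,k(a)$.
\end{proof}

\subsection{Closing the profiles}\label{sec_close}
A profile with periodic modulus need not give a function on $\bbT$. To decide when it does, we introduce three integrals.

\begin{defi}[period, mass and phase defect]
Let $\mathrm d\nu\coloneqq R^{-1/2}\dd\rho$ on $(a,b)$, and put
\[
\sfL\coloneqq\int\mathrm d\nu,\qquad\sfM\coloneqq\int\rho\dd\nu .
\]
If $a>0$, we also put
\begin{equation}\label{V}
V\coloneqq\int\frac{\mathrm d\nu}{\rho}-\frac{\sfL^2}{\sfM}=\min_{\gamma\in\bbR}\int\frac{(1-\gamma\rho)^2}{\rho}\dd\nu>0,\qquad\sfY\coloneqq|j|\,V .
\end{equation}
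\end{defi}

By \eqref{R}, $\sfL$ is the minimal period of $|Q|$, and $\sfM$ is the integral of $|Q|^2$ over one period.

\begin{lemma}[closing criterion]\label{closing}
Let $Q$ be as in Lemma \ref{param}. Then $\psi=e^{icx/2}Q$ is a fundamental travelling wave on $\bbT$ with mass $M$ and momentum $P$ if and only if $\sfL=L$, $\sfM=M$, $c=2(P-jL)/M$ and
\[
\frac{PL}{M}\equiv\begin{cases}-\sgn(j)\,\sfY&\text{if }a>0,\\ \pi&\text{if }a=0\end{cases}\qquad\pmod{2\pi}.
\]
\end{lemma}
\begin{proof}
We have $Q(x+\sfL)=e^{i\Theta}Q(x)$ for a constant $\Theta$. If $a>0$, the phase of $Q$ has derivative $j/\rho$, so $\Theta=j\int\rho^{-1}\dd\nu$. If $a=0$, then $j=0$, and $Q$ is a constant multiple of a real function with one simple zero per period, so $\Theta=\pi$.

Suppose $\sfL=L$ and $\sfM=M$. The momentum of $\psi$ is $cM/2+jL$, and $\psi$ is $L$-periodic if and only if $cL/2+\Theta\in2\pi\bbZ$. Eliminating $c$ gives the claim.
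\end{proof}

\subsection{Derivatives of period integrals}
The integrals $\sfL$, $\sfM$ and $\int\rho^{-1}\dd\nu$ are, up to constant factors, the derivatives of the action $\int_a^b\sqrt R\,\rho^{-1}\dd\rho$ with respect to $\lambda$, $\omega$ and $j^2$. Differentiating them once more produces non-integrable singularities, for which we use Hadamard's \emph{finite part}.

For $\Phi$ smooth on $[a,b]$, let $\fp\int_a^b\Phi R^{-3/2}\dd\rho$ be the constant term in the expansion
\[
\int_{a+\varepsilon}^{b-\varepsilon}\Phi R^{-3/2}\dd\rho=C\varepsilon^{-1/2}+\text{const.}+o(1),\qquad\varepsilon\searrow0.
\]
It is linear in $\Phi$, and it equals the ordinary integral when the latter converges. Directly from the definition,
\begin{equation}\label{null}
\fp\int_a^b\big(\Phi R^{-1/2}\big)'\dd\rho=0 .
\end{equation}
When $a=0$, all our integrands will be integrable near $0$, and smoothness is only needed near $b$.

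\begin{lemma}[differentiating period integrals]\label{diff}
Let $q$ be a polynomial and let $\chi$ be smooth near $[a,b]$. If $a=0$, assume $q(0)=0$. Let $a_\varepsilon,b_\varepsilon$ be the zeros of $R_\varepsilon\coloneqq R+\varepsilon q$ near $a,b$. Then
\[
\frac{\mathrm d}{\mathrm d\varepsilon}\Big|_{\varepsilon=0}\int_{a_\varepsilon}^{b_\varepsilon}\chi R_\varepsilon^{-1/2}\dd\rho=-\frac12\fp\int\frac{\chi q}{R}\dd\nu .
\]
\end{lemma}
\begin{proof}
We localize $\chi$ by a partition of unity. Away from the endpoints, and near $a$ if $a=0$, we may differentiate under the integral sign. Near any other endpoint, $R_\varepsilon'\neq0$ and
\[
\int\chi R_\varepsilon^{-1/2}\dd\rho=-2\int(\chi/R_\varepsilon')'R_\varepsilon^{1/2}\dd\rho .
\]
The new integrand vanishes at the moving endpoint, so the derivative at $\varepsilon=0$ is
\[
-\int\Big(\frac{\chi}{R'}\Big)'qR^{-1/2}\dd\rho+2\int\Big(\frac{\chi q'}{(R')^2}\Big)'R^{1/2}\dd\rho=-\int\Big(\frac{\chi q}{R'}\Big)'R^{-1/2}\dd\rho .
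\]
Now apply \eqref{null} with $\Phi=\chi q/R'$.
\end{proof}

The same computation shows that these integrals are $\mathrm C^1$ functions of the coefficients of $R$. We end this section with an estimate obtained by adding an exact derivative.

\begin{lemma}[a finite-part estimate]\label{exact}
If $a>0$, then $\fp\int y^{-1}\dd\nu<\sfL$.
\end{lemma}
\begin{proof}
Put
\[
N(\rho)\coloneqq(\rho-a)R[a,a,\rho,\rho]=\frac{R'(\rho)+R'(a)}{\rho-a}-\frac{2R(\rho)}{(\rho-a)^2}.
\]
Then
\[
2\Big(\frac{\sqrt R}{\rho-a}\Big)'=\Big(N-\frac{R'(a)}{\rho-a}\Big)R^{-1/2}.
\]
Since $R'(a)=(b-a)S(a)$, identity \eqref{null} gives $S(a)\fp\int y^{-1}\dd\nu=\int N\dd\nu$. On the other hand, $R'''=\Gamma$, so \eqref{HG} yields
\[
N(\rho)=\int_0^1(1-t)\cdot t(\rho-a)\,\Gamma\big(a+t(\rho-a)\big)\dd t .
\]
By \eqref{rhoGamma}, the function $\xi\mapsto(\xi-a)\Gamma(\xi)$ is non-decreasing for $\xi\geq a$. Hence so is $N$, and $N\leq N(b)=S(a)-\kappa<S(a)$.
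\end{proof}

\section{Main results}

By Lemma \ref{closing}, we have to understand the two maps
\begin{align*}
\mathcal J\coloneqq(\sfL,\sfM,\sfY)&\quad\text{on}\quad\Omega\coloneqq\{(a,b,\kappa):0<a<b,\ \kappa>0\},\\
\mathcal J_0\coloneqq(\sfL,\sfM)&\quad\text{on}\quad\Omega_0\coloneqq\{(0,b,\kappa):b>0,\ \kappa>0\}.
\end{align*}
On $\Omega$ we take $j>0$. Because $a$ and $b$ are simple zeros of $R$, the coefficients $(\omega,\lambda,j^2)$ are local coordinates on $\Omega$, and $(\omega,\lambda)$ are local coordinates on $\Omega_0$. A tangent vector to $\Omega$ is thus a variation $\delta R=q$ in the space $\mathcal P$ of real polynomials of degree at most two. A tangent vector to $\Omega_0$ is a variation in $\mathcal P_0\coloneqq\{q\in\mathcal P:q(0)=0\}$.

\subsection{Non-degeneracy of the period map}\label{sec_sig}

\begin{defi}[period form]
At a point of $\Omega$, we define for $q,\tilde q\in\mathcal P$
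\[
\calB(q,\tilde q)\coloneqq-\fp\int\frac{q\tilde q}{\rho R}\dd\nu-\frac{V}{j^2}\,q(0)\tilde q(0).
\]
At a point of $\Omega_0$, we define $\calB$ on $\mathcal P_0$ by the first term alone.
\end{defi}

\begin{lemma}[kernel of the differential]\label{kernel}
If $q$ lies in the kernel of $\mathrm D\mathcal J$ or of $\mathrm D\mathcal J_0$, then $\calB(q,\cdot)=0$.
\end{lemma}
\begin{proof}
Lemma \ref{diff} gives $\delta\sfL=\frac12\calB(q,\rho)$ and $\delta\sfM=\frac12\calB(q,\rho^2)$. This settles the case of $\mathcal J_0$. On $\Omega$ we also have $\delta j=-q(0)/(2j)$. If $\delta\sfL=\delta\sfM=0$, it follows that
\[
\delta\sfY=V\delta j-\frac j2\fp\int\frac{q}{\rho R}\dd\nu=\frac j2\,\calB(q,1).\qedhere
\]
\end{proof}

\begin{theo}[signature of $\calB$]\label{sig}
At every point of $\Omega$, the form $\calB$ has two positive directions and one negative direction. At every point of $\Omega_0$, it has one of each. In particular, $\calB$ is non-degenerate.
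\end{theo}
\begin{proof}
Besides $q_0=(\rho-a)(b-\rho)$, we use the polynomials
\[
q_1\coloneqq\rho(\rho-a),\qquad q_2\coloneqq(b-\rho)(\theta-\rho),
\]
where $\theta\in(a,b)$ is determined by
\begin{equation}\label{theta}
\int\frac{\theta-\rho}{S}\dd\nu=0 .
\end{equation}

\smallskip\noindent\textbf{Negativity of $q_0$.} The integral in $\calB(q_0,q_0)$ converges and has a positive integrand. Hence $\calB(q_0,q_0)<0$.

\smallskip\noindent\textbf{Positivity of $q_1$.} Let $\Phi\coloneqq\rho(\rho-a)S^{-3/2}$. It is strictly increasing on $[a,b]$ by Lemma \ref{propS}\,(i). The function $(b-\rho)^{-1}q_0^{-1/2}$ has the primitive $\frac{2}{b-a}\sqrt{(\rho-a)/(b-\rho)}$, so the finite part of its integral is zero. Since $q_1(0)=0$, we obtain
\[
\calB(q_1,q_1)=-\fp\int_a^b\frac{\Phi(\rho)\dd\rho}{(b-\rho)\sqrt{q_0}}=\int_a^b\frac{\Phi(b)-\Phi(\rho)}{(b-\rho)\sqrt{q_0}}\dd\rho>0 .
\]
If $a=0$, then $q_0$ and $q_1$ span $\mathcal P_0$ and we are done. Assume from now on that $a>0$.

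\smallskip\noindent\textbf{Orthogonality of $q_1$ and $q_2$.} We have $q_1(0)=0$ and $q_1q_2/(\rho R)=(\theta-\rho)/S$. So $\calB(q_1,q_2)=0$ by \eqref{theta}.

\smallskip\noindent\textbf{Positivity of $q_2$.} By \eqref{j}, $q_2(0)^2/j^2=b\theta^2/(aS(0))$. Choosing $\gamma=1/\theta$ in \eqref{V} gives $\theta^2V\leq\int(\theta-\rho)^2\rho^{-1}\dd\nu$. Therefore
\[
\calB(q_2,q_2)\geq-\fp\int\frac{(\theta-\rho)^2}{\rho}\Big[\frac{b-\rho}{(\rho-a)S(\rho)}+\frac{b}{aS(0)}\Big]\dd\nu .
\]
The bracket is the left-hand side of \eqref{star}. Both sides of \eqref{star} have the same pole at $\rho=a$, so their difference is bounded, and we may use \eqref{star} under the finite part. With $\vartheta\coloneqq(\theta-a)/(b-a)\in(0,1)$, this yields
\begin{align*}
\frac{aS(a)}{(b-a)^2}\,\calB(q_2,q_2)&\geq-\fp\int(\vartheta-y)^2\Big(\frac1y+1\Big)\dd\nu\\
&=-\vartheta^2\fp\int\frac{\mathrm d\nu}{y}+\int\big[2\vartheta-y-(\vartheta-y)^2\big]\dd\nu\\
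&>\int\big[2\vartheta-y-(\vartheta-y)^2-\vartheta^2\big]\dd\nu\\
&=\int y(1-y)\dd\nu+2(1-\vartheta)\int(\vartheta-y)\dd\nu ,
\end{align*}
where the strict inequality is Lemma \ref{exact}. Finally, $S$ is decreasing, so $(\theta-\rho)/S(\theta)\geq(\theta-\rho)/S(\rho)$ on $[a,b]$. Integrating and using \eqref{theta} gives $\int(\vartheta-y)\dd\nu\geq0$. Hence $\calB(q_2,q_2)>0$.

Thus $\calB$ is positive definite on the plane spanned by $q_1$ and $q_2$, and negative on $q_0$. As $\dim\mathcal P=3$, this determines its signature.
\end{proof}

\begin{coro}[local invertibility]\label{local}
The maps $\mathcal J$ and $\mathcal J_0$ are local diffeomorphisms. In particular, $\sfY$ is strictly monotone along every curve in $\Omega$ on which $\sfL$ and $\sfM$ are constant and whose velocity does not vanish.
\end{coro}

\subsection{Asymptotics and range of the period map}\label{sec_range}

\begin{lemma}[boundary behaviour]\label{bdry}
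Consider a sequence in $\Omega$ or $\Omega_0$ along which $(\sfL,\sfM)$ stays in a compact subset of $(0,\infty)^2$.
\begin{enumerate}
\item $b$ and $\kappa$ stay in a compact subset of $(0,\infty)$.
\item In $\Omega$, the values of $\sfY$ are bounded. Moreover, $\sfY\to0$ if $b-a\to0$, and $\sfY\to\pi$ if $a\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The measure $\nu$ is the product of the increasing function $S^{-1/2}$ and the measure $q_0^{-1/2}\dd\rho$, which is symmetric about $(a+b)/2$. Hence $(a+b)/2\leq\sfM/\sfL\leq b$, and so $\sfM/\sfL\leq b\leq2\sfM/\sfL$. By Lemma \ref{propS}\,(i),
\[
\int_0^1\frac{\mathrm dy}{\sqrt{y(1-y)\big(\kappa+\frac12b\,\Gamma(b)(1-y)\big)}}\leq\sfL\leq\frac{\pi}{\sqrt\kappa}.
\]
The second inequality bounds $\kappa$ from above. The first bounds it from below, because the integral tends to infinity as $\kappa\searrow0$, uniformly for bounded $b\,\Gamma(b)$.

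(ii) By (i) and Lemma \ref{propS}\,(i), $S$ stays between two positive constants on $[0,b]$. From \eqref{j} we get
\begin{equation}\label{Yform}
\sfY=\pi\int_a^b\sqrt{\frac{S(0)}{S(\rho)}}\dd\sigma(\rho)-\frac{j\,\sfL^2}{\sfM},\qquad\mathrm d\sigma\coloneqq\frac{\sqrt{ab}}{\pi\rho\sqrt{q_0}}\dd\rho .
\end{equation}
Here $\sigma$ is a probability measure on $(a,b)$ with mean $\sqrt{ab}$. So $\sfY$ is bounded.

If $b-a\to0$, choosing $\gamma=1/b$ in \eqref{V} gives $\sfY\leq j\,\sfL(b-a)^2/(ab^2)\to0$.

If $a\to0$, then $j\to0$ and $\sigma$ concentrates at $0$. The functions $S$ are equicontinuous by \eqref{S} and \eqref{HG}, since $H''$ is continuous on $[0,\infty)$. Thus \eqref{Yform} gives $\sfY\to\pi$.
\end{proof}

We now use the standard fact that a proper local diffeomorphism from a non-empty manifold to a connected manifold is a covering map.

\begin{satz}[range of the period map]\label{range}
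The maps $\mathcal J:\Omega\to(0,\infty)^2\times(0,\pi)$ and $\mathcal J_0:\Omega_0\to(0,\infty)^2$ are diffeomorphisms.
\end{satz}
\begin{proof}
Put $U_-\coloneqq(0,\infty)^2\times(0,\pi)$ and $U_+\coloneqq(0,\infty)^2\times(\pi,\infty)$. By Corollary \ref{local} and Lemma \ref{bdry}, both restrictions $\mathcal J:\mathcal J^{-1}(U_\pm)\to U_\pm$ are proper local diffeomorphisms.

If $\mathcal J^{-1}(U_+)$ were non-empty, it would be mapped onto $U_+$. This is impossible, because $\sfY$ is bounded for fixed $(\sfL,\sfM)$. So $\sfY\leq\pi$ on $\Omega$, and in fact $\sfY<\pi$ because $\mathcal J$ is open. Since $\sfY>0$, the connected set $\Omega$ is a covering space of the simply connected set $U_-$. Hence $\mathcal J$ is a diffeomorphism onto $U_-$.

In the same way, $\mathcal J_0$ is a proper local diffeomorphism from a connected set to a simply connected one.
\end{proof}

\begin{proof}[Proof of Main Result \ref{mainA}]
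Let $\eta\in(-\pi,\pi]$ be congruent to $-PL/M$ modulo $2\pi$. We combine Lemma \ref{closing} with Proposition \ref{range}.
\begin{itemize}
\item If $\eta=0$, the closing criterion has no solution.
\item If $0<|\eta|<\pi$, it holds exactly for $(a,b,\kappa)=\mathcal J^{-1}(L,M,|\eta|)$ and $\sgn j=\sgn\eta$.
\item If $\eta=\pi$, it holds exactly for $(a,b,\kappa)=\mathcal J_0^{-1}(L,M)$.
\end{itemize}
In the last two cases, $Q$ is unique up to translation and phase by Lemma \ref{param}, and $c$ is determined by Lemma \ref{closing}. The wave has a zero if and only if $a=0$.
\end{proof}

\subsection{Energy minimizers}
It remains to show that \eqref{MIN} has solutions, and that they are fundamental waves unless they are plane waves.

\begin{lemma}[compactness]\label{compact}
Let $I$ be the infimum in \eqref{MIN}. If $M[u_n]\to M$, $P[u_n]\to P$ and $E[u_n]\to I$, then a subsequence of $(u_n)$ converges in $\mathrm H^1(\bbT)$ to a solution of \eqref{MIN}. In particular, solutions exist.
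\end{lemma}
\begin{proof}
The constraints can be met by a sum of two Fourier modes, so $I<\infty$. Since $F\geq0$, the sequence is bounded in $\mathrm H^1$. A subsequence converges weakly in $\mathrm H^1$ and uniformly to some $u$. The mass, the momentum and $\int F(|u_n|^2)\dd x$ pass to the limit. Hence $u$ satisfies the constraints and $E[u]\leq I$. Equality must hold, so $\|u_n'\|_{\mathrm L^2}\to\|u'\|_{\mathrm L^2}$ and the convergence is strong.
\end{proof}

\begin{satz}[minimizers are fundamental]\label{fund}
If $PL/M\notin2\pi\bbZ$, then every solution $\psi$ of \eqref{MIN} is a fundamental travelling wave.
\end{satz}
\begin{proof}
By assumption, $\psi$ is not a plane wave. So the gradients $2\psi$ and $-2i\psi'$ of the two constraints are linearly independent over $\bbR$. The multiplier rule gives \eqref{TW} in the weak sense, and therefore $\psi\in\mathrm C^2(\bbT)$. A solution of \eqref{TW} with constant modulus has a phase with constant derivative $c/2+j/\rho$, and is a plane wave. Hence $\rho=|\psi|^2$ is non-constant, with minimal period $L/n$ for some integer $n\geq1$.

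Suppose that $n\geq2$, and fix $\rho_\ast\in(a,b)$. Choose consecutive points $x_1<x_2<x_3$ at which $\rho=\rho_\ast$, with $\rho<\rho_\ast$ on $(x_1,x_2)$. Then $\rho'(x_1)<0<\rho'(x_2)$ and $x_3-x_1=L/n<L$. Put $z_k\coloneqq\psi(x_k)$ and $x_\ast\coloneqq x_1+x_3-x_2$. We exchange the two arcs by setting
\[
\tilde\psi(x)\coloneqq\begin{cases}(z_1/z_2)\,\psi(x+x_2-x_1)&\text{for }x\in[x_1,x_\ast],\\ (z_3/z_2)\,\psi(x+x_1-x_\ast)&\text{for }x\in[x_\ast,x_3],\\ \psi(x)&\text{elsewhere on }\bbT.\end{cases}
\]
The three pieces match at $x_1$, $x_\ast$ and $x_3$, and the constant factors have modulus one. So $\tilde\psi$ lies in $\mathrm H^1(\bbT)$ and has the same mass, momentum and energy as $\psi$. It therefore solves \eqref{MIN}, and is $\mathrm C^2$ by the first paragraph. But at $x_1$, the function $|\tilde\psi|^2$ has left derivative $\rho'(x_1)<0$ and right derivative $\rho'(x_2)>0$. This contradiction shows that $n=1$.
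\end{proof}

\begin{proof}[Proof of Main Result \ref{mainB}]
Suppose first that $PL/M\in2\pi\bbZ$. The Cauchy--Schwarz and Jensen inequalities give $E[\psi]\geq P^2/M+LF(M/L)$. The plane wave attains this bound. Equality forces $\psi'=i(P/M)\psi$, so every minimizer lies in the orbit of the plane wave.

If $PL/M\notin2\pi\bbZ$, minimizers exist by Lemma \ref{compact} and are fundamental waves by Proposition \ref{fund}. By Main Result \ref{mainA} they form exactly one orbit, and this orbit contains every fundamental wave of mass $M$ and momentum $P$.

For stability we argue as in \cite{CL82}. If it failed, there would be an $\varepsilon>0$, solutions $\Psi_n$ whose initial values approach the orbit, and times $t_n$ such that $u_n\coloneqq\Psi_n(\cdot,t_n)$ has distance at least $\varepsilon$ from the orbit. By the conservation laws, $(u_n)$ satisfies the hypotheses of Lemma \ref{compact}. A subsequence then converges to a minimizer, that is, to a point of the orbit. This is a contradiction.
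\end{proof}

Finally, we record the statement in the quasi-periodic setting of \cite{GH07,GLT17,KLT}. It applies to every solution of \eqref{ODE} with periodic non-constant modulus, taking $L=\sfL$ and $\beta=\Theta$.

\begin{coro}[twisted boundary conditions]\label{twist}
Let $\beta\in\bbR$. Main Results \ref{mainA} and \ref{mainB} hold for functions with $\psi(x+L)=e^{i\beta}\psi(x)$, with $PL/M$ replaced by $PL/M-\beta$. In particular, among antiperiodic functions of mass $M$ and momentum zero, the energy is minimized exactly by the orbit of a real solution of \eqref{ODE} whose consecutive zeros are a distance $L$ apart.
\end{coro}
\begin{proof}
Put $\ell\coloneqq\beta/L$. Multiplication by $e^{-i\ell x}$ maps these functions bijectively to $\mathrm H^1(\bbT)$ and sends $(M,P,E)$ to $(M,\,P-\ell M,\,E-2\ell P+\ell^2M)$. It preserves orbits, travelling waves and constrained minimizers. The Galilean transformation $\Psi\mapsto e^{-i\ell x-i\ell^2t}\Psi(x+2\ell t,t)$ does the same for solutions of \eqref{NLS}.

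For $\beta=\pi$ and $P=0$, the minimizer $e^{icx/2}Q$ has a zero, so $j=0$ and $Q$ is real up to a constant phase. Then $0=P=cM/2$ gives $c=0$.
\end{proof}

\end{document}
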